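\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kbar}{\overline{k}}
\renewcommand{\phi}{\varphi}

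\begin{document}

\title[Essential dimension over semi-local rings]{The essential dimension of torsors over semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a linear algebraic group over a field $k$. Reichstein and Tossici proved that if all $G$-torsors over fields are split, then so are all $G$-torsors over semi-local rings. We extend this theorem from essential dimension zero to every essential dimension, over every base field; the extension was previously known only for infinite $k$. Passing from fields to semi-local rings raises the essential dimension of $G$ by at most $1$, and for smooth $G$ it does not raise it at all unless $k$ is finite and $\ed(G)=1$. The bound is attained over every finite field, and we list all finite groups that attain it.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a linear algebraic group $G$ over $k$, by which we mean an affine group scheme of finite type, not necessarily smooth. Torsors are left torsors for the fppf topology, and all rings are commutative $k$-algebras.

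Suppose $\tau$ is a $G$-torsor over a ring $S$. We say that $\tau$ \emph{descends} to a $k$-scheme $Y$ of finite type if it is the pull-back of a $G$-torsor over $Y$ along a morphism $\Spec(S)\to Y$. Write $\ed(\tau)$ for the least dimension of such a $Y$. Let
\[ \ed_1(G)\leqslant \ed_2(G)\leqslant \ed_3(G) \]
be the suprema of $\ed(\tau)$ over all $G$-torsors over (1) fields, (2) local rings, and (3) semi-local rings, respectively. The first of these numbers is the usual essential dimension $\ed(G)$; see~\cite{bf}.

The groups of essential dimension $0$ are the special groups of Serre~\cite{serre}. The main theorem of Reichstein and Tossici~\cite[Theorem 1.1]{rt} says that it does not matter whether this class of groups is defined by the splitting of torsors over fields, over local rings or over semi-local rings. In view of~\cite[Proposition 2.3 and Corollary 2.4]{rt}, it amounts to the implication
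\begin{equation}\label{e.rt}
\ed(G)=0\quad\Longrightarrow\quad \ed_2(G)=\ed_3(G)=0 .
\end{equation}
For infinite $k$ they proved more, namely that $\ed_3(G)=\ed(G)$ for every $G$; see~\cite[Corollary 1.5]{rt}. Their argument moves a classifying map into general position by an element of $\GL_n(k)$, and it breaks down over a finite field. There they obtained~\eqref{e.rt} from Huruguen's description of special reductive groups~\cite{huruguen}, which gives no information when $\ed(G)>0$. First~\cite{first} later constructed torsors with very strong versality properties over an arbitrary base, but the dimensions of his torsors depend on an embedding of $G$ in $\GL_n$ rather than on $\ed(G)$.

Our main result applies to every $G$ and every $k$. Set
\[ \delta(G)=\dim\Lie(G)-\dim(G). \]
This number vanishes exactly when $G$ is smooth, and $\ed(G)\geqslant\delta(G)$ by a theorem of Tossici and Vistoli~\cite[Theorem 1.2]{tv}.

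\begin{thm}\label{thm.main}
Let $G$ be a linear algebraic group over an arbitrary field $k$. Then

\smallskip
(a) $\ed_3(G)\leqslant \ed(G)+1$.

\smallskip
(b) $\ed(G)=\ed_2(G)=\ed_3(G)$, except possibly when $k$ is finite and $\ed(G)=\max\{1,\delta(G)\}$.

\smallskip\noindent
In particular, the three numbers are equal for every smooth $G$ with $\ed(G)\neq 1$.
\end{thm}

\begin{cor}\label{cor.reductive}
If $G$ is a connected semisimple group or a split connected reductive group over an arbitrary field, then $\ed(G)=\ed_2(G)=\ed_3(G)$.
\end{cor}

The new case of Theorem~\ref{thm.main} is the one where $k$ is finite and $\ed(G)>0$. We will derive it from the next theorem, in which a single variety $Y$ serves all semi-local rings, however many maximal ideals they have and however small their residue fields are.

\begin{thm}\label{thm.versal}
Let $k$ be a finite field, $G$ a closed subgroup of $\GL_n$ over $k$, and $X=G\backslash\GL_n$. There is a geometrically integral closed subvariety $Y\subset X$ with
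\[ \dim(Y)\leqslant\max\{\ed(G),\ \delta(G)+1,\ 2\} \]
such that $X(S)=Y(S)\cdot\GL_n(S)$ for every semi-local ring $S$. Consequently, every $G$-torsor over a semi-local ring is a pull-back of the restriction of $\GL_n\to X$ to $Y$.
\end{thm}

In the language of~\cite{rt}, this restriction is weakly (3)-versal. An arbitrary versal torsor of the same dimension need not have this property, since its base may have no $k$-points.

The exception in Theorem~\ref{thm.main}(b) does occur, and over every finite field. For finite (constant) groups we determine exactly when.

\begin{thm}\label{thm.finite}
Let $k=\bbF_q$ and let $G$ be a finite group. Then $\ed(G)=\ed_2(G)=\ed_3(G)$, unless $G$ is isomorphic to one of the following:

\smallskip
(a) $k\rtimes M$, where $M$ is a non-trivial subgroup of $k^*$,

\smallskip
(b) the dihedral group of order $2m$, where $m\geqslant 3$ is odd and $m=(q\pm1)/\gcd(2,q-1)$,

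\smallskip
(c) $\SL_2(\bbF_{q_0})$, where $q_0\geqslant 4$ is even and $q=q_0$ or $q=q_0^2$.

\smallskip\noindent
For these groups $\ed(G)=1$ and $\ed_2(G)=\ed_3(G)=2$.
\end{thm}

For example, the symmetric group $S_3$ is on this list if and only if $q\leqslant 7$. Thus one parameter suffices for cubic \'etale algebras over local $\bbF_q$-algebras if and only if $q\geqslant 8$. The term $\delta(G)$ cannot be removed from Theorem~\ref{thm.main} either.

\begin{thm}\label{thm.nonsmooth}
Let $k=\bbF_q$ with $q>2$.

\smallskip
(a) There is a finite group scheme $G$ over $k$ with $\ed(G)=\delta(G)=1$ and $\ed_2(G)=\ed_3(G)=2$.

\smallskip
(b) If $q\equiv 2\pmod 3$, there is a finite group scheme $G$ over $k$ with $\ed(G)=\delta(G)=2$ and $\ed_2(G)=\ed_3(G)=3$.
\end{thm}

Two points are left open. We do not know whether the value $\ed(G)+1$ is ever attained when $\ed(G)=\delta(G)\geqslant 3$, or whether it is attained by a smooth connected group of essential dimension $1$.

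The proof of Theorem~\ref{thm.versal} has three steps. We first find finitely many subvarieties of $X$ of dimension $\max\{1,\delta(G)\}$ which account for all $G$-torsors over finite fields. We then modify a compression of the generic torsor so that it restricts to the identity on them; this is where one spare dimension is needed. Finally, we move a given $S$-point of $X$ so close to these subvarieties that the compression can be evaluated on it, even if it meets the indeterminacy locus. The last step uses a Nisnevich neighbourhood in the manner of Lindel~\cite{lindel}. The idea of cancelling denominators along a subvariety by means of such a neighbourhood is due to Banecki~\cite{banecki}, who used it for retract rational varieties over infinite fields.

\section{Preliminaries on slices}\label{sect.slices}

In Sections~\ref{sect.slices}--\ref{sect.versal} the field $k$ is finite, of characteristic $p$. A variety is an integral separated $k$-scheme of finite type. We fix a closed embedding of $G$ in $\Gamma=\GL_n$ and set
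\[ X=G\backslash\Gamma,\qquad r=\max\{1,\delta(G)\}. \]
The variety $X$ is smooth and quasi-projective, $\Gamma$ acts on it on the right, and the projection $\pi\colon\Gamma\to X$ is a $G$-torsor. Let $o=\pi(1)$. We will often use the fact that $\Gamma(S)\to\prod_{\fm}\Gamma(S/\fm)$ is surjective when $S$ is semi-local and $\fm$ runs over its maximal ideals.

\begin{lemma}\label{lem.orbits}
For a semi-local ring $S$, the map $x\mapsto x^*\pi$ is a bijection from $X(S)/\Gamma(S)$ to the set of isomorphism classes of $G$-torsors over $S$.
\end{lemma}

\begin{proof}
This is standard; cf.~\cite[Lemma 4.1]{rt}. Let $T$ be a $G$-torsor over $S$. A point $x\in X(S)$ together with an isomorphism $T\simeq x^*\pi$ is the same thing as a $G$-equivariant morphism $T\to\Gamma$. These morphisms are the sections of a $\Gamma$-torsor over $S$, which is split because $S$ is semi-local.
\end{proof}

For a point $x$ of $X$, let $\cF_x\subset T_xX$ be the image of $\Lie(\Gamma)$ under the differential of the orbit map. The stabilizer of a geometric point is conjugate to $G$. Hence the spaces $\cF_x$ form a $\Gamma$-stable subbundle of the tangent bundle, of corank $\delta(G)$.

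\begin{defin}
A \emph{slice} is a smooth locally closed subvariety $C\subset X$ of dimension $r$ such that $T_cC+\cF_c=T_cX$ for every $c\in C$.
\end{defin}

When $G$ is smooth, a slice is simply a smooth curve. For any slice $C$, the action map $C\times\Gamma\to X$ has surjective differential everywhere, so it is smooth. Its fibre over $o$ is isomorphic to $\pi^{-1}(C)$. Therefore $\pi^{-1}(C)$ is smooth, of pure dimension $r+\dim(G)$.

\begin{lemma}\label{lem.slices}
Assume that $\dim(X)>r$. There are slices $C_1,\dots,C_N$ with distinct generic points such that, for every finite extension $k'/k$, every $\Gamma(k')$-orbit in $X(k')$ meets some $C_j(k')$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space. Given a closed point $x\in X$, choose an $r$-dimensional subspace of $T_xX$ which surjects onto $T_xX/\cF_x$. Intersect $X$ successively with $\dim(X)-r$ hypersurfaces through $x$ whose tangent spaces cut out this subspace, passing to a smooth neighbourhood of $x$ at each stage. A small neighbourhood of $x$ in the result is a slice. Thus there is a slice through every closed point.

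We can arrange that the preimage of this slice in $\Gamma$ is geometrically irreducible. Indeed, the condition imposed on each hypersurface at $x$ has positive density. By the Bertini theorem of Charles and Poonen~\cite[Theorem 1.6]{cp}, if a geometrically irreducible variety maps to projective space with image of dimension at least $2$, then for a set of hypersurfaces of density $1$, exactly one geometric component of the preimage is not contracted to a point. We apply this at each stage to the preimage in $\Gamma$ of the variety being cut. No component is contracted, because $\pi$ is flat and $r\geqslant1$.

Let $C_1$ be one slice with $\pi^{-1}(C_1)$ geometrically irreducible. For $x\in X(k')$ consider
\[ E_x=\{\gamma\in\Gamma_{k'}\mid x\gamma\in C_1\}. \]
If $x=\pi(g)$ with $g\in\Gamma(\kbar)$, then left multiplication by $g$, a linear automorphism of $\Mat_n$, carries $E_x$ onto $\pi^{-1}(C_1)$ over $\kbar$. So $E_x$ is geometrically irreducible, and the dimensions and degrees of its projective closure and of its boundary do not depend on $k'$ or $x$. By the Lang--Weil estimates~\cite{lw}, there is a constant $Q_0$ such that $E_x(k')\neq\emptyset$ whenever $|k'|>Q_0$.

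Only finitely many closed points of $X$ have a residue field with at most $Q_0$ elements. Add a slice through each of them. Finally, if two of the slices have the same generic point, replace them by their union, which is again a slice.
\end{proof}

The next lemma is our substitute for general position. We cannot move a point with a small residue field off a hypersurface $h=0$. Instead, we make the equations of a slice divisible by $h$.

\begin{lemma}\label{lem.tube}
Let $U\subset X$ be an affine open subset, $C$ a slice which is closed in $U$, $I\subset\cO(U)$ its ideal, and $h\in\cO(U)\setminus I$. Let $S$ be a noetherian semi-local ring, $\fm$ a maximal ideal of $S$, and $x\in X(S)$ a point whose reduction modulo $\fm$ lies in $C$.

Then there are an ideal $J\subset\fm$, contained in no other maximal ideal of $S$, and an element $\sigma\in\Gamma(S/J)$ with the following property. For every lift $\gamma\in\Gamma(S)$ of $\sigma$, the point $z=x\gamma$ lies in $U(S_\fm)$, and
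\begin{equation}\label{e.tube}
f(z)\in h(z)\,\fm S_\fm\qquad\text{for every } f\in I.
\end{equation}
\end{lemma}

\begin{proof}
If $h(x)$ is a unit in $S_\fm$, take $J=\fm$ and $\sigma=1$. From now on assume that $h(x)\in\fm S_\fm$. Put $\kappa=S/\fm$ and $s=r+\dim(G)$.

\smallskip
{\bf Step 1.} Let $E\subset\Gamma_S$ be the preimage of $C$ under $\gamma\mapsto x\gamma$, and let $b$ be the function $h(x\gamma)$ on $E$. Embed $\Gamma\subset\Mat_n\subset\bbP^{n^2}$ in the usual way. Let $\overline E$ be the schematic closure of $E$ in $\bbP^{n^2}_S$, and let $Z\subset\overline E$ be the complement of the open subset of $E$ where $b$ is invertible.

Over a faithfully flat extension of $S$ we have $x=\pi(g)$ for some point $g$ of $\Gamma$. Left multiplication by $g$ extends to $\bbP^{n^2}$ and identifies $(E,b)$ with the base change of $(\pi^{-1}(C),h\circ\pi)$. Schematic closure commutes with flat base change, and the locus $h\circ\pi\neq0$ is dense in $\pi^{-1}(C)$. It follows that $E$ is smooth over $S$ of relative dimension $s$, and that all fibres of $Z$ have dimension at most $s-1$. The identity matrix over $\kappa$ is a point $e\in E\cap Z$.

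\smallskip
{\bf Step 2.} Choose homogeneous forms $f_1,\dots,f_s$ over $S$, one after another, so that

\smallskip
(i) they vanish at $e$, and their differentials (after dehomogenizing) form a basis of the cotangent space of $E_\kappa$ at $e$;

\smallskip
(ii) $f_i$ does not vanish identically on any irreducible component, other than $\{e\}$, of a closed fibre of $Z\cap\{f_1=\dots=f_{i-1}=0\}$.

\smallskip\noindent
This is possible in large degree. It suffices to prescribe $f_i$ on the first-order neighbourhood of $e$ in its fibre and at finitely many other closed points of the closed fibres, and then to lift the coefficients to $S$.

Let $E_1=E\cap\{f_1=\dots=f_s=0\}$ and $Z_1=Z\cap\{f_1=\dots=f_s=0\}$. By (i), $E_1$ is \'etale over $S$ at $e$. By (ii) and Step 1, $e$ is the only point of $Z_1$ lying in a closed fibre. As $Z_1$ is proper over $S$, each of its points specializes to $e$. Hence $Z_1$ is contained in the \'etale locus of $E_1$.

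Let $D\subset E_1$ be the closed subscheme defined by $b^2=0$. Its support is $Z_1$, so $D$ is a closed subscheme of $\bbP^{n^2}_S$. Being proper and quasi-finite, it is finite over $S$. Its fibre over $\fm$ is $\Spec(\kappa)$, and its other closed fibres are empty. By Nakayama's lemma, $D=\Spec(S/J)$ for an ideal $J$ which is contained in $\fm$ and in no other maximal ideal. Let $\sigma\in\Gamma(S/J)$ be the point given by the inclusion $D\subset\Gamma_S$.

\smallskip
{\bf Step 3.} The local ring $B=\cO_{E_1,e}$ is faithfully flat over $S_\fm$, and $B/b^2B=S/J$. Let $\gamma_B\in\Gamma(B)$ be the tautological point, and let $\gamma\in\Gamma(S)$ lift $\sigma$. Since $\gamma\equiv1$ modulo $\fm$, the point $z=x\gamma$ lies in $U(S_\fm)$ and $h(z)\in\fm S_\fm$.

In $\Gamma(B)$ we have $\gamma\equiv\gamma_B$ modulo $b^2$, and hence $z\equiv x\gamma_B$ modulo $b^2$ in $U(B)$. Now $x\gamma_B\in C(B)$ and $h(x\gamma_B)=b$. Therefore $f(z)\in b^2B$ for every $f\in I$, and $h(z)\in b+b^2B$. Since $b$ is not a unit, $h(z)B=bB$. Thus $f(z)\in h(z)^2B$. By faithful flatness $f(z)\in h(z)^2S_\fm$, which proves~\eqref{e.tube}.
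\end{proof}

\section{Preliminaries on rational sections}\label{sect.sections}

The following lemma will allow us to embed a slice birationally in the base of a compression. The map $f$ is not assumed to be separable.

\begin{lemma}\label{lem.birational}
Let $C$ and $V$ be smooth varieties over the finite field $k$, with $\dim(V)>\dim(C)=r\geqslant1$. Let $\Omega\subset C\times\bbA^m$ be a dense open subset and $f\colon\Omega\to V$ a dominant morphism whose differential has generic rank at least $r$. Then there is a rational map $a\colon C\dashrightarrow\bbA^m$ whose graph meets $\Omega$, such that
\[ f_a\colon C\dashrightarrow V,\qquad c\mapsto f(c,a(c)), \]
is birational onto its image.
\end{lemma}

\begin{proof}
We may assume that $C$ is affine and that $df$ has rank at least $r$ everywhere. We start with an observation.

\smallskip
$(*)$ \emph{Let $z\in\Omega$ be a closed point over $c\in C$, with $k(z)=k(c)$. By prescribing $a$ modulo $\fm_c^2$, we can ensure that the graph of $a$ contains $z$ and that $f_a$ is unramified at $c$.}

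\smallskip
Indeed, the kernel of $df_z$ and the vertical tangent space both have dimension at most $m$ in the $(m+r)$-dimensional space $T_z\Omega$. A vector space is never a union of two proper subspaces. So we can build, one vector at a time, an $r$-dimensional subspace meeting both of them trivially. It is the graph of a linear map on $T_cC$. Since $k(c)/k$ is separable, the value and the differential of $a$ at $c$ can be prescribed freely, and $(*)$ follows.

\smallskip
{\bf Step 1.} We reduce to the case where $m=1$ and $f$ is finite onto its image. The field $k(C)$ is infinite, so every dense open subset of $\Omega$ meets the graph of some rational map. In particular, points $z$ as in $(*)$ exist. Hence there is an $a_0$ such that $f_{a_0}$ is generically unramified. The closure $V_0$ of its image has dimension $r$. As $\dim(V)>r$, there is also an $a_1$ such that the image of $f_{a_1}$ is not contained in $V_0$. Consider
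\[ F\colon C\times\bbA^1\dashrightarrow V,\qquad F(c,t)=f\bigl(c,(1-t)a_0(c)+ta_1(c)\bigr). \]
The closure $V_1$ of the image of $F$ is irreducible and properly contains $V_0$, so $\dim(V_1)=r+1$. The generic rank of $dF$ is at least $r$, as one sees along $t=0$. Choose dense open subsets $\Omega'\subset C\times\bbA^1$ and $V'\subset V_1$ such that the above formula defines a finite morphism $F\colon\Omega'\to V'$, and $dF$ has rank at least $r$ on $\Omega'$ (as a map to $V$). It suffices to find $t\in k(C)$ whose graph meets $\Omega'$ and is mapped birationally by $F$. Note that $(*)$ applies to $F$ as well.

\smallskip
{\bf Step 2.} There is a closed point $z\in\Omega'$, lying over $c\in C$, such that $k(z)=k(c)=k(F(z))$. To see this, let $\bbF_Q$ be a large extension of $k$ containing the constant field of $C$. By~\cite{lw}, $|\Omega'(\bbF_Q)|\geqslant Q^{r+1}/2$. The field $\bbF_Q$ has $O(\log Q)$ proper subfields, each with at most $Q^{1/2}$ elements. So the number of points of $\Omega'(\bbF_Q)$ whose image in $V'$ is defined over a proper subfield is $O(Q^{(r+1)/2}\log Q)$. The number whose image in $C$ is defined over a proper subfield is $O(Q^{1+r/2}\log Q)$. Both are $o(Q^{r+1})$, and any remaining point will do.

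\smallskip
{\bf Step 3.} Let $\Phi$ be the finite set $F^{-1}(F(z))$. Choose $t_1,t_2\in\cO(C)$ as follows. Modulo $\fm_c^2$, we require that $t_2\equiv1$ and that $t_1$ is as prescribed by $(*)$. At each point $c'\neq c$ in the image of $\Phi$ in $C$, we require that $t_1(c')=1$ and $t_2(c')=0$. Let $\Delta$ be the closure in $\Omega'$ of the graph of $t_1/t_2$. It lies in the hypersurface $t_2t=t_1$, so $\Delta\cap\Phi=\{z\}$.

The finite morphism $\Delta\to V'$ is unramified at $z$, and $k(z)=k(F(z))$. Its scheme-theoretic fibre over $F(z)$ is therefore $\Spec k(F(z))$. By Nakayama's lemma it is a closed immersion over a neighbourhood of $F(z)$, and so it is birational onto its image.
\end{proof}

\section{Proof of Theorem~\ref{thm.versal}}\label{sect.versal}

Put $d=\max\{\ed(G),r+1\}$. If $\dim(X)\leqslant d$ we may take $Y=X$, so assume that $\dim(X)>d$. Let $C_1,\dots,C_N$ be the slices of Lemma~\ref{lem.slices}, with generic points $\eta_1,\dots,\eta_N$.

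\begin{prop}\label{prop.compression}
There is a rational map $g\colon X\dashrightarrow\Gamma$ such that

\smallskip
(a) $g$ is defined at $\eta_j$ and $g(\eta_j)=1$ for every $j$, and

\smallskip
(b) the image of the rational map $x\mapsto x\cdot g(x)$ has dimension at most $d$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $K=k(X)$. The generic fibre of $\pi$ descends to a subfield $K_0\subset K$ of transcendence degree at most $\ed(G)$. After enlarging $K_0$, we may assume that it has transcendence degree exactly $d$ and is algebraically closed in $K$. Apply Lemma~\ref{lem.orbits} to $K_0$ and to $K$, and spread out. We obtain a smooth affine variety $V$ with function field $K_0$, a dense open subset $X_0\subset X$, a dominant morphism $\phi\colon X_0\to V$, and morphisms $\iota\colon V\to X$ and $g_0\colon X_0\to\Gamma$ such that
\begin{equation}\label{e.compression}
\iota(\phi(x))=x\cdot g_0(x).
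\end{equation}

We claim that $d\phi$ has generic rank at least $r$. Modulo $\cF$, the differential of the right-hand side of~\eqref{e.compression} at a geometric point $x$ agrees with the differential of translation by the fixed element $g_0(x)$. Thus it surjects onto $TX/\cF$, and the rank of $d\phi$ is at least $\delta(G)$. If $d\phi$ were zero, then $K_0$ would lie in $K^p$. Being algebraically closed in $K$, it would then be perfect. This is impossible for a finitely generated field of positive transcendence degree. So the rank is also at least $1$, and the claim is proved.

\smallskip
{\bf Step 2.} The action map $C_j\times\Gamma\to X$ is smooth. Hence the rational map
\[ C_j\times\Gamma\dashrightarrow V,\qquad (c,\gamma)\mapsto\phi(c\gamma), \]
is dominant, and its differential has generic rank at least $r$. Since $\Gamma$ is open in an affine space and $\dim(V)=d>r$, Lemma~\ref{lem.birational} applies. It gives $a_j\in\Gamma(k(C_j))$ such that $\eta_ja_j$ lies in $X_0$, and such that $\phi(\eta_ja_j)$ identifies $k(C_j)$ with the residue field of a point $v_j\in V$. We make these choices in turn, each time removing from $V$ the closures of the points already obtained. Then $v_1,\dots,v_N$ are distinct, and their closures all have dimension $r$.

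\smallskip
{\bf Step 3.} Let $A$ be the semi-local ring of $X$ at $\eta_1,\dots,\eta_N$, and let $A_0$ be the semi-local ring of $V$ at $v_1,\dots,v_N$. Let $\xi\in X(A)$ be the tautological point, and lift $(a_1,\dots,a_N)$ to $a\in\Gamma(A)$. Then $\xi a\in X_0(A)$, and $\phi(\xi a)$ defines a morphism
\[ \psi\colon\Spec(A)\to\Spec(A_0). \]
It sends $\eta_j$ to $v_j$ and induces an isomorphism of their residue fields. Set $g_1=a\cdot g_0(\xi a)\in\Gamma(A)$, so that $\xi g_1=\iota\circ\psi$ by~\eqref{e.compression}. Using these isomorphisms of residue fields, choose $\beta\in\Gamma(A_0)$ with $\beta(v_j)=g_1(\eta_j)^{-1}$ for every $j$. Then
\[ g=g_1\cdot(\beta\circ\psi)\in\Gamma(A) \]
satisfies (a). It satisfies (b) because $\xi g=(\iota\cdot\beta)\circ\psi$ factors through $\Spec(A_0)$.
\end{proof}

We can now prove Theorem~\ref{thm.versal}. Let $X_1\subset X$ be the largest open subset on which $g$ is a morphism to $\Gamma$. Let $Y$ be the closure of the image of $X_1$ under $x\mapsto x\cdot g(x)$. Then $\dim(Y)\leqslant d$, and $Y$ contains every $C_j$. It is geometrically integral, since its function field embeds in $k(\Gamma)$.

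Let $S$ be a semi-local ring and $x\in X(S)$. We must show that the orbit $x\cdot\Gamma(S)$ meets $Y(S)$. Since $X$ is quasi-projective, $x$ factors through the semi-local ring of $X$ at the images of the closed points of $\Spec(S)$. We may therefore assume that $S$ is a noetherian domain. Let $L$ be its field of fractions.

After translating $x$ by an element of $\Gamma(S)$, we may assume the following for each maximal ideal $\fm$. If $S/\fm$ is infinite, the reduction of $x$ modulo $\fm$ lies in $X_1$; this is possible because $\Gamma(S/\fm)$ is dense. If $S/\fm$ is finite, the reduction lies in one of the slices $C_j$; this is possible by Lemma~\ref{lem.slices}.

In the first case put $J_\fm=\fm$ and $\sigma_\fm=1$. In the second case choose an affine open neighbourhood $U_\fm$ of the reduction in which $C_j\cap U_\fm$ is closed, say with ideal $I_\fm$. By Proposition~\ref{prop.compression}(a) we can write
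\[ g=1+\frac{F_\fm}{h_\fm},\qquad F_\fm\in\Mat_n(I_\fm),\quad h_\fm\in\cO(U_\fm)\setminus I_\fm . \]
Let $J_\fm$ and $\sigma_\fm$ be given by Lemma~\ref{lem.tube} for $h=h_\fm$. The ideals $J_\fm$ are pairwise comaximal, so some matrix $\gamma$ over $S$ lifts all the $\sigma_\fm$. It is invertible modulo every maximal ideal, so it lies in $\Gamma(S)$. Put $z=x\gamma$.

Suppose that $h_\fm(z)=0$ for some $\fm$ with finite residue field. By~\eqref{e.tube}, $z$ sends the generic point of $\Spec(S)$ into $C_j\subset Y$. Then $z\in Y(S)$ and we are done.

Otherwise, for each $\fm$ with finite residue field, \eqref{e.tube} gives
\[ 1+\frac{F_\fm(z)}{h_\fm(z)}\in 1+\Mat_n(\fm S_\fm)\subset\Gamma(S_\fm). \]
For each $\fm$ with infinite residue field we have $z\in X_1(S_\fm)$. It follows that $z\in X_1(L)$, and that $g(z)\in\Gamma(L)$ lies in $\Gamma(S_\fm)$ for every $\fm$. Thus $g(z)\in\Gamma(S)$. The point $z\cdot g(z)\in X(S)$ sends the generic point into $Y$, so it belongs to $Y(S)$. This proves that $X(S)=Y(S)\cdot\Gamma(S)$. The last assertion of the theorem follows from Lemma~\ref{lem.orbits}.
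\qed

\section{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.reductive}}

If $k$ is infinite, Theorem~\ref{thm.main} is~\cite[Corollary 1.5]{rt}. If $\ed(G)=0$, it is~\eqref{e.rt}. Assume then that $k$ is finite and $\ed(G)\geqslant1$. By~\cite[Theorem 1.2]{tv}, $\ed(G)\geqslant r=\max\{1,\delta(G)\}$. Theorem~\ref{thm.versal} gives
\[ \ed_3(G)\leqslant\max\{\ed(G),r+1\}. \]
The right-hand side equals $\ed(G)$ if $\ed(G)\neq r$, and $\ed(G)+1$ if $\ed(G)=r$. This proves Theorem~\ref{thm.main}.

For Corollary~\ref{cor.reductive} we may assume that $k$ is finite, and it is enough to show that $\ed(G)\leqslant1$ implies $\ed(G)=0$. Torsors under a connected reductive group split over fields of transcendence degree at most $1$ over $\kbar$; see~\cite[8.6]{bs}. So if $\ed(G)\leqslant 1$, then $G_{\kbar}$ is special. Its derived subgroup is special too, because $G_{\kbar}$ is a semidirect product of this subgroup and a torus. By Grothendieck's classification~\cite[Theorem 3]{grothendieck}, the derived subgroup is a product of groups $\SL_m$ and $\Sp_{2m}$.

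If $G$ is split, it is thus an extension of a split torus by such a product, and so it is special. If $G$ is semisimple, it is simply connected. Every $G$-torsor over a field descends to a finite field or to a global function field, where it splits by the theorems of Lang and of Harder~\cite{harder}. In both cases $\ed(G)=0$.
\qed

\section{Proof of Theorem~\ref{thm.finite}}\label{sect.finite}

From now on $k=\bbF_q$, of characteristic $p$. We keep the notation $\Gamma$, $X$, $\pi$, $o$ of Section~\ref{sect.slices}. For upper bounds we use the standard fact that $\ed(G)\leqslant m-1$ if a finite subgroup scheme $G\subset\GL_m$ acts generically freely on $\bbP^{m-1}$; see~\cite[Section 6]{bf}. Our lower bounds come from counting rational points, by means of the following lemma.

\begin{lemma}\label{lem.lower}
Let $G$ be a finite group scheme over $k$ such that $H=G/G^0$ is constant, and let $X'=G^0\backslash\Gamma$. Suppose that $\ed_2(G)\leqslant d$. Then there are

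\smallskip
(i) a normal affine variety $Y'$ of dimension at most $d$, with a free action of $H$, and a $G^0$-torsor over $Y'$, and

\smallskip
(ii) a dominant $H$-equivariant morphism $X'_0\to Y'$, where $X_0'\subset X'$ is an open neighbourhood of the fibre over $o$, along which this torsor pulls back to the restriction of $\Gamma\to X'$.

\smallskip\noindent
In particular, $Y'$ is unirational, and the fibre over $o$ maps onto $|H|$ distinct $k$-points of $Y'$. If $d=1$ and $H\neq1$, then $Y'$ is open in $\bbP^1$ and $|H|\leqslant q+1$.
\end{lemma}

\begin{proof}
The restriction of $\pi$ to $R=\cO_{X,o}$ is the pull-back of a $G$-torsor $W\to Y$ with $\dim(Y)\leqslant d$. As $R$ is a normal local domain, we may replace $Y$ in turn by an affine open subset, by the reduced closure of the image of $\Spec(R)$, and by the normalization. Spread out to a dominant morphism $X_0\to Y$, where $X_0$ is a neighbourhood of $o$. Set $Y'=G^0\backslash W$. This is an $H$-torsor over $Y$, so it is normal and affine. The open subset $X'_0=X_0\times_YY'$ of $X'$ dominates it, so it is integral and unirational. The fibre of $X'$ over $o$ is an $H$-orbit of $k$-points, and it maps injectively because $H$ acts freely on $Y'$. The last assertion follows from L\"uroth's theorem.
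\end{proof}

We first treat the groups listed in Theorem~\ref{thm.finite}. Each has trivial centre and a faithful $2$-dimensional representation over $k$. This is clear in (a) and (c). In (b), let $G$ act on $k\times k$ or on $\bbF_{q^2}$ through conjugation and multiplication by elements of norm $1$ and order dividing $m$. Hence $\ed(G)=1$, and $\ed_3(G)\leqslant2$ by Theorem~\ref{thm.main}.

Suppose that $\ed_2(G)=1$. By Lemma~\ref{lem.lower}, $G$ acts on $\bbP^1$ with a free orbit in $\bbP^1(k)$, and there is an equivariant rational map $\Mat_n\dashrightarrow\bbP^1$. The inequality $|G|\leqslant q+1$ already fails in cases (a) and (c), and in case (b) when $q$ is even.

There remains case (b) with $q$ odd. Let $\theta\in G$ be an involution, and let $\Mat_n=\Mat_+\oplus\Mat_-$ be the decomposition into its eigenspaces. The points $v_++tv_-$ with $v_\pm\in\Mat_\pm\otimes k[t^2]$ are Zariski dense in $\Mat_n$ over $k(t)$. A suitable such point yields a morphism $\lambda\colon\bbA^1\to\bbP^1$ with $\lambda(-t)=\theta\lambda(t)$. Thus one of the two fixed points of $\theta$, namely $\lambda(0)$, is rational, and hence both are. As $p$ does not divide $|G|$, stabilizers are cyclic, so the $m$ involutions have disjoint sets of fixed points. Together with the free orbit, this gives $4m$ points of $\bbP^1(k)$. But $q+1\leqslant 2m+2$, a contradiction. Therefore $\ed_2(G)=\ed_3(G)=2$ for all the listed groups.

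\smallskip
Now let $G$ be a finite group which is not on the list. By Theorem~\ref{thm.main} we may assume that $\ed(G)=1$. Such groups were classified in~\cite{ledet} and~\cite{chkz}, and we begin in the same way. By L\"uroth's theorem, a $1$-dimensional compression of $\pi$ gives an embedding $G\subset\PGL_2(k)$ and an equivariant rational map $\Gamma\dashrightarrow\bbP^1$. Let $\nu$ be the number of points of $\bbP^1(\kbar)$ with non-trivial stabilizer. We claim that
\begin{equation}\label{e.nu}
\nu\leqslant q.
\end{equation}
If $p$ is odd, then $G$ does not contain $(\mathbb Z/2)^2$, which has essential dimension $2$. Dickson's classification of the finite subgroups of $\PGL_2(\kbar)$ (see~\cite{faber}) therefore leaves four cases.

\smallskip
{\bf Case 1:} $G$ is cyclic of order prime to $p$. Then $\nu=2\leqslant q$.

\smallskip
{\bf Case 2:} $p$ divides $|G|$ and $G$ has a fixed point. This point is unique, hence rational. In a suitable coordinate $G=V\rtimes M$, where $V\subset k$ acts by translations and $M\subset k^*$ by homotheties. If $M=1$, then $\nu=1$. Otherwise the points with non-trivial stabilizer are $\infty$ and the points of $V$. Since $G$ is not of type (a), $V\neq k$, and $\nu=|V|+1\leqslant q$.

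\smallskip
{\bf Case 3:} $G$ is dihedral of order $2m$, with $m\geqslant3$ odd and prime to $p$. Put $\epsilon=\gcd(2,q-1)$. Each involution has $\epsilon$ fixed points, so $\nu\leqslant2+\epsilon m$. The cyclic subgroup of order $m$ lies in a torus of $\PGL_2$ over $k$, so $\epsilon m$ divides $q-1$ or $q+1$. Since $G$ is not of type (b), $2\epsilon m\leqslant q+1$. Hence $\nu\leqslant2\epsilon m-1\leqslant q$.

\smallskip
{\bf Case 4:} $p=2$, and $G$ is conjugate over $\kbar$ to $\PGL_2(\bbF_{q_0})\simeq\SL_2(\bbF_{q_0})$ with $q_0\geqslant4$. The function $\operatorname{tr}^2/\det$ takes every value in $\bbF_{q_0}$ on $G$, so $\bbF_{q_0}\subset k$. Since $G$ is not of type (c), $q\geqslant q_0^3$. The fixed points of non-trivial elements of $\PGL_2(\bbF_{q_0})$ lie in $\bbP^1(\bbF_{q_0^2})$, so $\nu\leqslant q_0^2+1\leqslant q$.

\smallskip
This proves~\eqref{e.nu}. Let $W\subset\bbP^1$ be the open subset where $G$ acts freely. The twist of $\bbP^1$ by $\pi$ is a Severi--Brauer scheme over $X$ with a rational section. Since $X$ is regular, its Brauer class is trivial. By Lemma~\ref{lem.orbits}, the twist of $\bbP^1$ by any $G$-torsor $T$ over a semi-local ring $S$ is therefore isomorphic to $\bbP^1_S$. The twist of $W$ is an open subscheme of $\bbP^1_S$, and by~\eqref{e.nu} it has a rational point in each closed fibre. These points lift to an $S$-point, that is, to an equivariant morphism $T\to W$. Thus $T$ descends to the curve $G\backslash W$, and $\ed_3(G)=1$.
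\qed

\section{Proof of Theorem~\ref{thm.nonsmooth}}

(a) Let $G=(\alpha_p\times k)\rtimes k^*\subset\bbG_a\rtimes\bbG_m\subset\GL_2$, where $k$ and $k^*$ are viewed as constant groups. Then $\delta(G)=1$ and $G$ acts generically freely on $\bbP^1$, so $\ed(G)=1$. The group $G/G^0$ has order $q(q-1)>q+1$. Hence $\ed_2(G)\geqslant2$ by Lemma~\ref{lem.lower}, and $\ed_3(G)\leqslant2$ by Theorem~\ref{thm.main}.

\smallskip
(b) Here $q\geqslant5$ and $p\neq3$. Let $l=\bbF_{q^3}$, and let $T\subset R_{l/k}(\bbG_m)\subset\GL(l)=\GL_3$ be the torus of elements of norm $1$. Set
\[ G=\bigl(T[p]\times T(k)\bigr)\rtimes\Gal(l/k)\subset\GL_3 . \]
Then $G^0=T[p]$, so $\delta(G)=2$, and $H=G/G^0$ is constant of order $3(q^2+q+1)$.

The group scheme $A=T[p]\times T(k)$ has order prime to $3$. So it embeds in the torus $R_{l/k}(\bbG_m)/\bbG_m$, which is open in $\bbP(l)=\bbP^2$, and acts on this torus by translations. For $1\neq\theta\in\Gal(l/k)$, the map $x\mapsto\theta(x)/x$ is an isogeny. Away from the preimages of $A$ under these two isogenies, $G$ acts freely. Thus $\ed(G)=2$, and $\ed_3(G)\leqslant3$ by Theorem~\ref{thm.main}.

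Suppose that $\ed_2(G)=2$, and let $X_0'\to Y'$ be as in Lemma~\ref{lem.lower}. We will compare the points of $Y'$ with those of a minimal rational surface, using a $2$-form.

\smallskip
{\bf Step 1.} For each character $\chi$ of $T_{\kbar}$, the $G^0$-torsor over $Y'$ induces a $\mu_p$-torsor over $Y'_{\kbar}$. Locally it is obtained by extracting the $p$-th root of a unit $u_\chi$. The forms $du_\chi/u_\chi$ glue to a $1$-form $\omega_\chi$, and $\chi\mapsto\omega_\chi$ is additive and Galois-equivariant. Choose a basis $\chi_1,\chi_2$ of the character lattice, write $u_i=u_{\chi_i}$, and put $\omega=\omega_{\chi_1}\wedge\omega_{\chi_2}$. The Frobenius element of $\Gal(\kbar/k)$ acts on the lattice with characteristic polynomial $t^2+t+1$. Its determinant is $1$, so $\omega$ is defined over $k$.

Let $x\in X_0'(k)$ lie over $o$, and let $y$ be its image in $Y'$. We claim that $Y'$ is a smooth surface at $y$ and that $\omega(y)\neq0$. We work over $\kbar$. Near $x$, the torsor $\Gamma\to X'$ is given by the equations $t_i^p=u_i$. Since $\Gamma$ is smooth, the pull-backs of $du_1$ and $du_2$ are linearly independent at $x$. Choose a smooth surface $C\subset X'$ through $x$ on which $u=(u_1,u_2)$ is \'etale at $x$. Then the composite
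\[ \widehat\cO_{\bbG_m^2,u(y)}\longrightarrow\widehat\cO_{Y',y}\longrightarrow\widehat\cO_{C,x} \]
is an isomorphism. The middle ring is a domain, because $Y'$ is normal, and it has dimension at most $2$. The second map is surjective, so it must be an isomorphism. Hence $u$ is \'etale at $y$, and the claim follows.

Let $Y''\subset Y'$ be the open subset where $Y'$ is smooth and $\omega$ does not vanish. We have shown that
\begin{equation}\label{e.many}
|Y''(k)|\geqslant 3(q^2+q+1).
\end{equation}

\smallskip
{\bf Step 2.} Consider the $\mu_p^2$-torsor $t_i^p=x_i$ over the infinite field $\kbar(x_1,x_2)$. By Lemma~\ref{lem.orbits}, applied to $G^0$, it is classified by a point of $X'$, which we can move into $X_0'$. This gives a rational map $\rho\colon\bbP^2_{\kbar}\dashrightarrow Y'_{\kbar}$ with
\begin{equation}\label{e.form}
\rho^*\omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}.
\end{equation}
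In particular, $\rho$ is dominant and separable. By Castelnuovo's criterion, $Y'$ is geometrically rational.

We claim that $Y'$ has a smooth projective $k$-minimal model $\Sigma$ on which $\omega$ has no zeros. Start with any smooth projective model $\Sigma$, and write $\operatorname{div}(\omega)=Z-P$, where $Z$ and $P$ are effective and have no common component. Only finitely many curves are contracted by $\rho$, and each of them induces a divisorial valuation of $\kbar(\Sigma)$. After blowing up closed points of $\Sigma$, we may thus assume that $\rho$ contracts no curve. The form~\eqref{e.form} has no zeros on $\bbP^2$, so no curve maps onto a component of $Z$. Hence only finitely many points of the domain of $\rho$ map to $Z$.

A general line $L\subset\bbP^2$ avoids these points and the points of indeterminacy. Its image $\Lambda$ is a complete curve disjoint from $Z$. On a resolution $\widetilde\rho$ of $\rho$, the divisor $L$ is nef and $\widetilde\rho^{\,*}\Lambda-L$ is effective. So $\widetilde\rho_*L\cdot\Lambda\geqslant L^2=1$, and $\Lambda^2>0$. By the Hodge index theorem, the intersection matrix of the geometric components of $Z$ is negative definite.

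If $Z\neq0$, then some such component $E$ satisfies $Z\cdot E<0$. We get $K_\Sigma\cdot E=Z\cdot E-P\cdot E<0$ and $E^2<0$, so $E$ is a $(-1)$-curve. Its Galois conjugates are pairwise disjoint, again by negative definiteness, and we can contract them over $k$. This does not affect $\Lambda$, so we can repeat the process until $Z=0$. Further contractions preserve the condition $Z=0$ and lead to a $k$-minimal surface. This proves the claim.

\smallskip
{\bf Step 3.} We show that no $k$-point of $\Sigma$ lies on $P$. Let $v$ be a Galois-invariant divisorial valuation of $\kbar(\Sigma)$. Then $\chi\mapsto v(u_\chi)\bmod p$ is a Galois-invariant homomorphism from the character lattice to $\bbF_p$. Since $t^2+t+1$ takes the value $3\neq0$ at $t=1$, this homomorphism is zero. After multiplying $u_1$ and $u_2$ by $p$-th powers we may assume that they are units at $v$. So $\omega$ has no pole at $v$.

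Now suppose that $s\in\Sigma(k)$ has multiplicity $\mu\geqslant1$ on $P$. If $\mu=1$, then the unique geometric component of $P$ through $s$ is Galois-invariant. If $\mu\geqslant2$, then $\omega$ has order $1-\mu<0$ along the exceptional curve of the blow-up of $s$. Either case contradicts the preceding paragraph.

\smallskip
{\bf Step 4.} The form $\omega$ defines a measure $|\omega|$ on the $k((t))$-points of $Y''$ and of $\Sigma$. These two measure spaces agree outside sets of measure zero. The set of $k[[t]]$-points reducing to a smooth $k$-point at which $\omega$ is regular and non-zero has measure $q^{-2}$; see~\cite[Section 2.2]{weil}. By Steps 2 and 3, every $k$-point of $\Sigma$ is of this kind. As $\Sigma$ is projective, the total measure is $q^{-2}|\Sigma(k)|$. It is at least $q^{-2}|Y''(k)|$, so~\eqref{e.many} gives
\[ |\Sigma(k)|\geqslant3(q^2+q+1). \]

On the other hand, a minimal geometrically rational surface is either a del Pezzo surface or a conic bundle over a curve of genus $0$; see~\cite{iskovskikh}. In the first case the geometric Picard rank is at most $9$, and the trace formula gives $|\Sigma(k)|\leqslant q^2+9q+1$. In the second case $|\Sigma(k)|\leqslant(q+1)(2q+1)$. For $q\geqslant5$, both bounds are smaller than $3(q^2+q+1)$. This contradiction shows that $\ed_2(G)=\ed_3(G)=3$.
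\qed

\end{document}
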